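# A short proof of the Confinement Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Confinement Theorem of Pendavingh and van Zwam reduces to a finite check the question whether a 3-connected matrix over a partial field can be scaled into an induced sub-partial field. We prove it with one short induction and one shortest-path argument. The proof uses no blocking sequences, splitter theorem or linking theorem, and it gives a slightly stronger statement.

## 1. Introduction

Let $\mathbb P'$ be an induced sub-partial field of a partial field $\mathbb P$. Definitions are recalled in Section 2. Call a $\mathbb P$-matrix **good** if it can be turned into a $\mathbb P'$-matrix by scaling rows and columns, and **bad** otherwise.

**Theorem 1** (Confinement Theorem [3, Theorem 3.3]). *Let $A$ be a 3-connected $\mathbb P$-matrix with a good 3-connected submatrix $B$. Exactly one of the following holds.*

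1. *$A$ is good.*
2. *$A$ has a bad 3-connected minor $A'$ such that $B\cong A'-U$, where $U$ consists of at most one row and at most one column. Moreover, if $B\cong A'-\{x,y\}$, then at least one of $A'-x$ and $A'-y$ is 3-connected.*

Throughout, $B$ has at least one row and one column. This is implicit in [3]. It is also necessary, because every matrix with at most one row or at most one column is good.

**Previous work.** Theorem 1 generalizes Whittle's Stabilizer Theorem [7]. The only proof I know of is that of Pendavingh and van Zwam [3]; see also [8]. It uses the theory of blocking sequences [2, 6] and a case analysis that shortens such sequences. Three further lemmas control how distances, spanning trees and normalizations change. A second case analysis then moves an offending entry towards $B$ by pivoting, and a third treats entries at distance one.

**What is new.** The contribution of this paper is a simpler proof. It establishes the following statement.

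**Theorem 2.** *Let $A$ be a bad 3-connected $\mathbb P$-matrix with a good connected submatrix $B$. Among the bad connected minors of $A$ that have a submatrix isomorphic to $B$, let $A'$ have the fewest elements. Let $Z$ be any set with $A'[Z]\cong B$. Then:*

*(a) $A'$ has at most one row and at most one column outside $Z$.*

*(b) If $B$ is 3-connected, then so are $A'$ and $A'-e$ for every element $e\notin Z$.*

Part (a) needs $B$ only to be connected. Part (b) replaces "at least one" in Theorem 1 by "both", a condition familiar from the Stabilizer Theorem.

The simplification comes from minimizing over *connected* minors, so that 3-connectivity never has to be maintained. If $A'$ were too large, shortest paths would reveal a row or column with only two nonzero entries. Lemma 4 turns this into a 2-separation of $A$. No distance or spanning tree is ever followed through a pivot.

Several ingredients are borrowed. Normalizing along a spanning tree goes back to Brylawski and Lucas [1]. Normalizing along shortest paths, the configuration (4) below, and the idea of exchanging one of its elements all occur in [3]. The last step of Lemma 4 is an instance of the usual uncrossing of separations, which here can be checked directly.

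## 2. Definitions and elementary facts

### Partial fields

A *partial field* is a set $\mathbb P=G\cup\{0\}$, where $G$ is a group of units of a commutative ring $R$ and $-1\in G$. We assume $1\ne0$, since otherwise there is nothing to prove. A sub-partial field $\mathbb P'=H\cup\{0\}$ is given by a subgroup $H\le G$ containing $-1$. If it is *induced*, then $H$ is the intersection of $G$ with a subring of $R$. We use only the following consequence:

$$
a,b\in\mathbb P',\quad a-b\in\mathbb P\quad\Longrightarrow\quad a-b\in\mathbb P'. \tag{1}
$$

### Matrices and minors

A *$\mathbb P$-matrix* is a matrix all of whose square subdeterminants lie in $\mathbb P$. From now on, "matrix" means $\mathbb P$-matrix. A matrix or vector is *over $\mathbb P'$* if its entries lie in $\mathbb P'$.

The rows and columns of a matrix $A$ have distinct labels, called its *elements*, which form the set $E(A)$. We write $A[S,T]$ for the submatrix formed by the rows in $S$ and the columns in $T$. We put $A[S]=A[S,S]$ and $A-U=A[E(A)\setminus U]$, and abbreviate $T\cup\{z\}$ to $T+z$. Two matrices are *isomorphic* if they differ only by relabelling rows and columns.

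*Scaling* multiplies rows and columns by elements of $G$. *Pivoting* on a nonzero entry $a=A_{xy}$ is the operation

$$
A=\begin{pmatrix}D&c\\ b&a\end{pmatrix}
\quad\longmapsto\quad
A^{xy}=\begin{pmatrix}D-a^{-1}cb&-a^{-1}c\\ a^{-1}b&a^{-1}\end{pmatrix},
$$

in which the labels $x$ and $y$ are exchanged. Pivoting is an involution, and it commutes with transposition up to scaling.

A *minor* of $A$ is obtained by scaling, pivoting and deleting elements. The deletions can always be done last. Minors and transposes of $\mathbb P$-matrices are $\mathbb P$-matrices, and scaling and pivoting preserve the matroid $M[I\ A]$; see [4].

### Connectivity

For disjoint sets $S,T\subseteq E(A)$, put

$$
\lambda(S,T)=\operatorname{rk}A[S,T]+\operatorname{rk}A[T,S],
$$

where the rank is the largest order of a nonzero subdeterminant. This is the standard formula for the connectivity function of the matroid of $A[S\cup T]$; see [5]. So $\lambda(S,T)$ is unchanged by scaling, by transposition, and by pivots inside $A[S\cup T]$.

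The *graph* of $A$ is the bipartite graph on $E(A)$ whose edges are the nonzero entries. The matrix $A$ is *connected* if its graph, or equivalently its matroid, is connected. A *2-separation* is a partition $(S,T)$ of $E(A)$ with $|S|,|T|\ge2$ and $\lambda(S,T)\le1$. A connected matrix with no 2-separation is *3-connected*.

Nonzero entries are units. Hence, **if $z\in S$ is a column and $A[T,z]\ne0$, then**

$$
\lambda(S,T)\le1\iff
\begin{cases}
A[S,T]=0,\text{ and}\\
\text{every column of }A[T,S]\text{ is a multiple of }A[T,z].
\end{cases}
\tag{2}
$$

Here and below, multiples have coefficients in $\mathbb P$, possibly zero.

**Lemma 3.**

*(a) A matrix over $\mathbb P'$ is a $\mathbb P'$-matrix. Minors and transposes of good matrices are good. In particular, pivoting preserves both goodness and badness.*

*(b) If $A$ is good and its entries in $H$ form a connected spanning subgraph of its graph, then $A$ is over $\mathbb P'$. Consequently, if $K$ is connected and over $\mathbb P'$, and $(K\ \ d)$ is good, then $d=\alpha d'$ with $\alpha\in G$ and $d'$ over $\mathbb P'$.*

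*(c) Adding to a good matrix a row or column with at most one nonzero entry gives a good matrix.*

*(d) Suppose $J$ is connected but not 3-connected, and $J-x$ is 3-connected. Then $J$ has a 2-separation of the form $(\{x,z\},T)$. If $J-x$ is good, then so is $J$.*

*Proof.* (a) By (1), pivoting keeps a matrix over $\mathbb P'$. The first assertion follows by induction from
$$\det\begin{pmatrix}D&c\\ b&a\end{pmatrix}=a\det(D-a^{-1}cb).$$
The others follow, since matrices that differ by scaling still differ by scaling after the same pivot.

(b) Choose $g_e\in G$, for $e\in E(A)$, such that every $g_uA_{uw}g_w^{-1}$ lies in $\mathbb P'$. If $A_{uw}\in H$, then $g_uH=g_wH$. So all the $g_e$ lie in one coset of $H$, and $A$ is over $\mathbb P'$. For the consequence, we may assume $d\neq 0$. Divide $d$ by one of its nonzero entries and apply the first assertion.

(c) Scale the old matrix to be over $\mathbb P'$, and then scale the new row or column.

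(d) Take a 2-separation $(S,T)$ of $J$ with $x\in S$. As $(S\setminus\{x\},T)$ is not a 2-separation of $J-x$, we have $S=\{x,z\}$ for some $z$. By transposing, assume $x$ is a row. By pivoting in the connected matrix $J-x$, assume $z$ is a column. Then $J[T,z]\ne0$, so (2) shows that row $x$ has at most one nonzero entry. Apply (c). ∎

## 3. The key lemma

Call a matrix $K$ **safe in $A$** if every minor $J$ of $A$ that has an element $e$ with $J-e\cong K$ is good.

Safety is preserved when $K$ is relabelled, scaled or pivoted, because the same operation can be applied to $J$. It is also preserved when $A$ is replaced by a minor, and when both $K$ and $A$ are transposed.

**Lemma 4.** *Let $A$ be a matrix. Let $S=\{x,y,z\}$ consist of three of its elements, where $x$ is a row and $y$ is a column, and let $T\subseteq E(A)\setminus S$ be nonempty. Suppose that*

- *$K=A[T+z]$ is connected and safe in $A$;*
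- *$L=A[T\cup S]$ is bad;*
- *$\lambda(\{x,z\},T)\le1$.*

*Then $E(A)$ has a partition $(S',T')$ with $S\subseteq S'$, $T\subseteq T'$ and $\lambda(S',T')\le1$.*

*Proof.* We use induction on $|E(A)|$. All scalings and pivots below are performed on the whole of $A$, so they do not affect the conclusion. Scalings, and pivots inside $K$, do not affect the hypotheses either.

**Step 1: the shape of $L$.** By pivoting inside $K$ if necessary, assume $z$ is a column. Write $K=(D\ \ c)$, where $c=A[T,z]\neq0$. By safety, $L-x$ is good. So $K$ is good, and we scale it to be over $\mathbb P'$.

By (2), row $x$ vanishes on $T$. Since $L-x$ is good and $L$ is bad, Lemma 3(c) shows that $A_{xz}$ and $A_{xy}$ are both nonzero. After scaling row $x$ and then column $y$, we have

$$
L=\begin{pmatrix}D&c&d\\0&1&1\end{pmatrix},
\qquad
L^{xz}=\begin{pmatrix}D&-c&d-c\\0&1&1\end{pmatrix}.
\tag{3}
$$

Thus $(K\ \ d)$ and $(K\ \ d-c)$ are both isomorphic to minors of $A$, and by safety they are good. Lemma 3(b) gives

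$$
d=\alpha u,\qquad d-c=\beta w,
$$

with $\alpha,\beta\in G$ and $u,w$ over $\mathbb P'$.

Suppose $d$ is not a multiple of $c$. Then there are two rows on which $\Delta=\det(c,d)$ is nonzero, so $\Delta\in G$. On these rows, $\det(c,d-c)=\det(d,d-c)=\Delta$. Hence

$$
\frac{\Delta}{\beta}=\det(c,w),\qquad \frac{\Delta}{\alpha\beta}=\det(u,w).
$$

By (1), both values lie in $H$, so $\alpha\in H$. But then $L$ is over $\mathbb P'$, a contradiction.

Therefore $d=pc$ for some $p\in\mathbb P$, and $p\notin\mathbb P'$ because $L$ is bad. With last row $x$ and last columns $z,y$, we have

$$
L=\begin{pmatrix}D&c&pc\\0&1&1\end{pmatrix}.
\tag{4}
$$

In particular, $\lambda(\{y,z\},T)\le1$. So the hypotheses of the lemma also hold for the transpose of $A$, with $x$ and $y$ interchanged.

**Step 2: a second triple.** If $\lambda(S,E(A)\setminus S)\le1$, we are done. This includes the base case $E(A)=S\cup T$.

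Otherwise, by (2), some $v\notin S\cup T$ is either a column with $A_{xv}\ne0$ or a row with $A_{vy}\ne pA_{vz}$. In both cases $\lambda(S,T+v)\ge2$. This inequality is unaffected by transposition and by the operations of Step 1. So, by transposing and repeating Step 1 if necessary, we may assume that $v$ is a column. The inequality then says that $A_{xv}\ne0$. Scale column $v$ to obtain

$$
A[(T\cup S)+v]=\begin{pmatrix}D&c&pc&f\\0&1&1&1\end{pmatrix}.
\tag{5}
$$

We arrange that $f$ is not over $\mathbb P'$ by making the following adjustments in order.

- If $f=0$, pivot on $xz$ as in (3), and negate the last row and the last three columns of (5). This gives (5) again, with $x,z$ interchanged and $(p,f)$ replaced by $(1-p,c)$. So we may assume $f\ne0$.
- If $f$ is now over $\mathbb P'$, divide the last three columns by $p$ and multiply the last row by $p$. This gives (5) again, with $y,z$ interchanged and $(p,f)$ replaced by $(p^{-1},p^{-1}f)$. The vector $p^{-1}f$ is not over $\mathbb P'$.

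These adjustments preserve the sets $S$ and $T$, the matrix $(D\ \ c)$, and the badness of $L$. So the hypotheses still hold. As $f$ is not over $\mathbb P'$, Lemma 3(b) shows that $A[T\cup\{x,v,z\}]$ is bad. Hence the triple $\{x,v,z\}$ also satisfies the hypotheses, with the same $K$ and $T$.

**Step 3: combining two partitions.** Apply the induction hypothesis to $A-v$ with the triple $\{x,y,z\}$, and to $A-y$ with the triple $\{x,v,z\}$. Let $(S_1,T_1)$ and $(S_2,T_2)$ be the resulting partitions. Since $y\in S_1$ and $v\in S_2$, the sets

$$
S'=S_1\cup S_2,\qquad T'=T_1\cap T_2
$$

partition $E(A)$. They contain $S$ and $T$, respectively.

By (2), each row in $S_i$ vanishes on the columns in $T_i$, and each column in $S_i$ is a multiple of column $z$ on the rows in $T_i$. Both statements remain true when $T_i$ is replaced by its subset $T'$. By (2) again, $\lambda(S',T')\le1$. ∎

## 4. Proofs of the theorems

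*Proof of Theorem 2.* The minor $A'$ exists because $A$ itself is a candidate. After pivoting and scaling $A$, we may regard $A'$ as a submatrix of $A$. We are free to transpose $A$, $A'$ and $B$ simultaneously, and to scale them compatibly. By minimality, every proper connected submatrix of $A'$ containing $Z$ is good.

**Claim.** *If $x$ is a row and $y$ is a column of $A'$, both outside $Z$, and $K=A'-\{x,y\}$ is connected, then $A'-y$ has no 2-separation of the form $(\{x,z\},T)$.*

To prove the claim, note first that $K$ is good. A bad minor $J$ of $A$ with $J-e\cong K$ would therefore be connected, by Lemma 3(c). It would also contain a copy of $B$ and have fewer elements than $A'$, which is impossible. So $K$ is safe in $A$. If $(\{x,z\},T)$ were a 2-separation of $A'-y$, Lemma 4 with $L=A'$ would give a 2-separation of $A$. This proves the claim.

**(a)** Let $\delta(e)$ be the distance from $e$ to $Z$ in the graph of $A'$. For each $e\notin Z$, choose a neighbour at distance $\delta(e)-1$ and call it the *parent* of $e$. Let $P_e$ be the vertex set of the path from $e$ to $Z$ obtained by following parents.

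Scale $A'[Z]$ to be over $\mathbb P'$. Then scale the remaining elements, in order of increasing distance, so that the entry joining each one to its parent is $1$.

Since $A'$ is bad, it has an entry $A'_{xy}\notin\mathbb P'$. By transposing, assume $\delta(x)\ge\delta(y)$. The submatrix on $Z\cup P_x\cup P_y$ is connected, and it is bad by Lemma 3(b). Therefore

$$
E(A')=Z\cup P_x\cup P_y. \tag{6}
$$

Suppose $\delta(x)\ge2$, and let $z$ be the parent of $x$. Then $x,y,z\notin Z$, and $z\ne y$ because $A'_{xz}=1$. The two paths alternate between rows and columns. So, by (6), every column other than $y$ and $z$ has distance at most $\delta(x)-2$ from $Z$, and is not adjacent to $x$.

Thus row $x$ vanishes on $T=E(A')\setminus\{x,y,z\}$. Since $T\supseteq Z$ and $|Z|\ge2$, the pair $(\{x,z\},T)$ is a 2-separation of $A'-y$.

Moreover, $x\notin P_y$ because $\delta(x)\ge\delta(y)$, and $y\notin P_x$ because $z$ is the only neighbour of $x$ in $P_x$. By (6), the matrix $A'-\{x,y\}$ is connected. This contradicts the claim.

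Hence $\delta(y)\le\delta(x)\le1$, and (6) gives $E(A')=Z\cup\{x,y\}$. This proves (a). Note that $x\notin Z$, since $A'[Z]$ is over $\mathbb P'$.

**(b)** Let $B$ be 3-connected. If $y\in Z$, then $A'-x=A'[Z]$ is 3-connected.

If $y\notin Z$, then $\delta(x)=\delta(y)=1$, so $A'-x$ and $A'-y$ are connected. Lemma 3(d), applied to $J=A'-y$, and the claim together show that $A'-y$ is 3-connected. By transposition, so is $A'-x$.

In either case $A'-x$ is 3-connected, and it is good by minimality. Since $A'$ is connected and bad, Lemma 3(d) shows that $A'$ is 3-connected. ∎

*Proof of Theorem 1.* The two outcomes exclude each other by Lemma 3(a). If $A$ is bad, Theorem 2 gives the second outcome. ∎

## 5. The matroid form

A matroid $N$ *confines* $M$ if every matrix $A$ with $M=M[I\ A]$ that has a good minor $B$ with $M[I\ B]\cong N$ is itself good.

**Corollary 5** (compare [3, Theorem 1.4]). *Let $M$ and $N$ be 3-connected matroids with $|E(N)|\ge2$. If $N$ does not confine $M$, then $M$ has a 3-connected minor $M'$ that $N$ does not confine, such that $N$ is isomorphic to $M'/x$, $M'\backslash y$ or $M'/x\backslash y$ for some elements $x,y$. In the last case, both $M'/x$ and $M'\backslash y$ are 3-connected.*

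*Proof.* Take matrices $A$ and $B$ showing that $N$ does not confine $M$. Pivot and scale $A$ so that $B$ is a submatrix, apply Theorem 2, and put $M'=M[I\ A']$. Deleting a row of $A'$ corresponds to a contraction in $M'$, and deleting a column corresponds to a deletion. ∎

In [3] the matroid form is phrased as an exclusive alternative. We state it as an implication because a bad representation of $M'$ need not extend to $M$. For example, with $\mathbb P=\mathrm{GF}(9)$ and $\mathbb P'=\mathrm{GF}(3)$, the matroid $U_{2,3}$ confines the non-Fano matroid but not its minor $U_{2,4}$.

As observed in [3], Whittle's Stabilizer Theorem follows by applying Theorem 1 to the diagonal in the product of a partial field with itself. The argument above therefore gives a short proof of that theorem as well.
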